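\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\begin{document}

\title[The $A$-optimal block design problem]
{The $A$-optimal block design problem and the optimality of lattices and
partial geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Square lattice designs were introduced by Yates in 1936. Cheng and Bailey
proved in 1991 that they, all partial geometries, and a wider class of
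strongly regular designs are optimal among binary designs with equal
replication. We prove that these designs are $A$- and $D$-optimal among all
block designs with the same parameters, and that they are the only optimal
designs. The result follows from a lower bound for the $A$-criterion that is
attained exactly on this class. We also show that the dual of every balanced
incomplete block design is $A$-optimal among all designs. The proofs combine a
variational trace inequality with the integrality of concurrences.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

When many treatments are to be compared and homogeneous experimental units
come only in small groups, the experimenter must decide which treatments share
a group. The usual aim is $A$-optimality, that is, the least average variance
of the estimated treatment differences.

A \emph{design} for $v$ treatments in $b$ blocks of size $k$ is a $v\times b$
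matrix $N=(n_{xj})$ of nonnegative integers with all column sums equal to $k$.
Treatment $x$ is used $n_{xj}$ times in block $j$. The row sums $r_x$ are the
\emph{replications}. The off-diagonal entries of
$\Lambda=NN^\T=(\lambda_{xy})$ are the \emph{concurrences}, and those of
$N^\T N$ are the \emph{block intersection numbers}. The design is
\emph{binary} if every $n_{xj}\le1$, and \emph{equireplicate} if the $r_x$ are
all equal. Throughout the paper,
\[
 2\le k<v,\qquad\text{and}\qquad r=\frac{bk}{v}\ \text{ is an integer with }
 r\ge2 .
\]
Thus $r$ is the \emph{average} replication. We write $\one$ for an all-ones
vector and $J$ for an all-ones matrix.

Suppose that each response is the sum of a treatment effect, a block effect
and an error, and that the errors are uncorrelated with mean zero and variance
$\sigma^2$. The information matrix for treatments is
\[
 C=R-\frac1k\Lambda,\qquad R=\diag(r_1,\dots,r_v).
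\]
All treatment differences are estimable exactly when the bipartite incidence
graph of $N$ is connected, and we consider only such \emph{connected} designs.
Then $C$ has kernel $\R\one$ and positive eigenvalues $z_1,\dots,z_{v-1}$. The
average variance of an estimated difference is
\[
 \frac{2\sigma^2}{v-1}\tr C^\dagger,\qquad
 \tr C^\dagger=\sum_{i=1}^{v-1}\frac1{z_i},
\]
where $\dagger$ denotes the Moore--Penrose inverse; see \cite{BC13}. For given
$(v,b,k)$, a design is \emph{$A$-optimal} if it minimizes $\tr C^\dagger$,
\emph{$D$-optimal} if it maximizes $\prod z_i$, and \emph{$\Phi_p$-optimal} if
it minimizes $\sum z_i^{-p}$.

Since $\tr C\le b(k-1)$, every design satisfies
$\tr C^\dagger\ge(v-1)^2/(b(k-1))$. Equality holds exactly for balanced
incomplete block designs (BIBDs), the binary designs with equal concurrences.
A BIBD needs at least as many blocks as treatments, which large variety trials
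can seldom afford. For such trials Yates \cite{Yat36} introduced the
\emph{square lattice designs}. They have $m^2$ treatments and $r$ partitions
of the treatments into $m$ blocks of size $m$, such that blocks from different
partitions share exactly one treatment.

Lattices are examples of the \emph{partial geometries} of Bose \cite{Bos63}.
These are the binary equireplicate designs with concurrences at most $1$ in
which every treatment outside a block concurs with the same number
$\alpha\ge1$ of treatments of that block. Other examples are transversal
designs, generalized quadrangles and duals of Steiner $2$-designs. A partial
geometry satisfies
\begin{equation}\label{eq:pgd}
 NN^\T N=\theta N+\alpha J
\end{equation}
with $\theta=r+k-1-\alpha$.

We call $N$ a \emph{Cheng--Bailey design} if it is connected, binary and
equireplicate, any two of its concurrences differ by at most one, and
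\eqref{eq:pgd} holds for some real $\theta$ and $\alpha$. For an equireplicate
design, \eqref{eq:pgd} says that $\Lambda$ has only one nonzero eigenvalue on
$\one^\perp$. So the class consists of the BIBDs and of the designs studied in
\cite{CB91}: there are two consecutive concurrences, the pairs with the larger
one form a strongly regular graph, and $\Lambda$ is singular. The class
contains all partial geometries and their connected complements.

Cheng and Bailey \cite{CB91} proved that these designs are optimal \emph{among
binary equireplicate designs}. Their theorem is often quoted without this
qualification, but equal replication can be strictly suboptimal, particularly
when $r$ is small \cite{JE80,JW22}. This leaves the question whether a
Cheng--Bailey design, and in particular a square lattice, can be beaten by a
design that favors some treatments or repeats them within blocks. Our main
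result shows that it cannot.

Write the average concurrence as
\[
 \bar\lambda=\frac{r(k-1)}{v-1}=\lambda+\varphi,
 \qquad \lambda\in\mathbb Z,\quad 0\le\varphi<1,
\]
and put
\begin{equation}\label{eq:Delta}
 \Delta=v\left(\bar\lambda-\frac{\varphi(1-\varphi)}{r-\bar\lambda}\right).
\end{equation}

\begin{thm}\label{thm:main}
Every connected design for $v$ treatments in $b$ blocks of size $k$ satisfies
\begin{equation}\label{eq:main}
 \tr C^\dagger\ge\frac{v-1}{r}+\frac{v-k}{\Delta}.
\end{equation}
Equality holds if and only if the design is a Cheng--Bailey design.
\end{thm}

The earlier work that bears on this theorem is as follows.
\begin{itemize}
\item In 1958, Kshirsagar \cite{Ksh58} proved that BIBDs are $A$-optimal.
Kiefer \cite{Kie75} extended this to a wide class of criteria in 1975.

\item In 1976, Shah, Raghavarao and Khatri \cite{SRK76} showed that optimality
passes to the dual design within the equireplicate class. This applies to
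\emph{linked block designs}, the duals of BIBDs.

\item In 1977, John and Mitchell \cite{JM77} conjectured that optimal designs
are binary and equireplicate, with concurrences differing by at most one,
whenever such designs exist. Jones and Eccleston \cite{JE80} found
counterexamples for the $A$-criterion in 1980, and Johnson and Walters
\cite{JW22} later gave large irregular designs that improve on cubic graphs of
large girth. Cheng \cite{Che92} proved the conjecture when $b$ is large in
terms of $v$ and $k$; see also \cite{CC19}.

\item In 1978, Cheng \cite{Che78} proved optimality among all designs for
group divisible designs with two groups and $\lambda_2=\lambda_1+1$. For the
$E$-criterion, which is $\min z_i$, unrestricted results for further
two-concurrence designs were obtained in \cite{Che80,Con82}.

\item In 1991, Cheng and Bailey \cite{CB91} proved their theorem for the
designs above and for their duals. For binary equireplicate designs, the bound
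\eqref{eq:main} follows from their argument. Related moment bounds for
equireplicate designs are due to Jarrett \cite{Jar77} and Tjur \cite{Tju90}.

\item In 2001, Bagchi and Bagchi \cite{BB01} took up the problem of removing
the equireplication hypothesis for designs satisfying \eqref{eq:pgd}. They
obtained sufficient conditions on the parameters. These give $A$-optimality
among all designs for a class of linked block designs, and among binary
designs for a class that includes the complements of many partial geometries.
To our knowledge this is the closest earlier work.
\end{itemize}

Theorem~\ref{thm:main} needs no condition on the parameters of the
Cheng--Bailey design and none on its competitor. For lattices it reads as
follows.

\begin{cor}\label{cor:lattice}
Let $2\le r\le m+1$. Every connected design for $m^2$ treatments in $rm$
blocks of size $m$ satisfies
\[
 \tr C^\dagger\ge\frac{m^2-1}{r}+\frac{m-1}{r-1},
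\]
with equality if and only if it is a square lattice design.
\end{cor}

The bound also applies when no lattice exists. For $m=6$ and $r=4$ it shows
that the efficiency $(v-1)/(r\tr C^\dagger)$ is below $0.84$ for all designs,
equireplicate or not. A design of efficiency $0.836$ is known; see
\cite{BCSW20}.

Our proof bounds $\sum(z_i+t)^{-1}$ for every $t\ge0$, so it covers other
criteria as well.

\begin{cor}\label{cor:D}
Suppose that a Cheng--Bailey design with parameters $(v,b,k)$ exists. Among
all designs with these parameters, the Cheng--Bailey designs are exactly the
$A$-optimal designs, exactly the $D$-optimal designs, and exactly the
$\Phi_p$-optimal designs for each $0<p<1$.
\end{cor}

The \emph{dual} of an equireplicate design $N$ is $N^\T$. The dual of a
partial geometry is again one, but in general the dual of a Cheng--Bailey
design needs a separate argument. Write
\[
 \bar\mu=\frac{k(r-1)}{b-1}=\mu+\psi,\qquad
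 \mu\in\mathbb Z,\quad 0\le\psi<1,
\]
and put
\[
 \Delta_0=b\bar\mu,\qquad
 \Delta_1=b\left(\bar\mu-\frac{\psi(1-\psi)}{k-\bar\mu}\right).
\]

\begin{thm}\label{thm:dual}
Consider a connected design for $v$ treatments in $b$ blocks of size $k$.
\begin{enumerate}
\item[(a)] We have $\tr C^\dagger\ge(v-1)/r+(v-k)/\Delta_0$, with equality if
and only if the design is a linked block design.
\item[(b)] If $r\ge3$ and $k\ge400$, then
$\tr C^\dagger\ge(v-1)/r+(v-k)/\Delta_1$, with equality if and only if the
design is the dual of a Cheng--Bailey design.
\end{enumerate}
\end{thm}

So every linked block design is $A$-optimal among all designs, which completes
the result of \cite{BB01} on these designs. The theorems leave out at most
finitely many duals of Cheng--Bailey designs; see Remark~\ref{rem:limits}.

\medskip
\noindent\textbf{Sketch of the proof.}
We adapt the strategy of Zhang's proof of the $S$-matrix conjecture
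\cite{Zha26}, which solves an $A$-optimal problem for weighing designs. Three
of its ingredients carry over. An exact formula splits the inverse into two
parts. Completing a square against a test matrix replaces the trace of an
inverse by a quadratic expression that can be estimated one row at a time.
Integrality of Gram entries then supplies what a purely spectral bound misses.
The new point is the choice of test matrix. We use the centered support
pattern of the competing design, with no weighting by replications. Each row
of the resulting Gram matrix consists of integers and carries a single weight.
Consequently the lower bound is a sum of one strictly convex function of the
$r_x$, plus a nonnegative penalty for repeated treatments. For the dual
designs we weight the rows of the test matrix so that the estimate can be
transferred to the blocks.

\medskip
\noindent\textbf{Organization of the paper.}
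Section~\ref{s:2} contains the inverse decomposition and the variational
inequality. In Section~\ref{s:3} we prove Theorem~\ref{thm:main} and its two
corollaries. Section~\ref{s:4} proves Theorem~\ref{thm:dual}, first for linked
block designs and then for two intersection numbers.

\section{A variational inequality}\label{s:2}

Fix a connected design $N$ and a number $t\ge0$. Let $P=I_v-J/v$, and put
\[
 S_t=\sum_{i=1}^{v-1}\frac1{z_i+t},\qquad
 U=(R+tI_v)^{-1},\qquad K=kI_b-N^\T UN .
\]
We begin by separating the part of $S_t$ that depends only on the
replications. This is a form of the classical relation between the information
matrices for treatments and for blocks.

\begin{lem}\label{lem:decomposition}
The matrix $K$ is positive semidefinite, the rows of $Z=PUN$ lie in its range,
and
\[
 S_t=\Bigl(1-\frac1v\Bigr)\tr U+\tr\bigl(ZK^\dagger Z^\T\bigr).
\]
\end{lem}

\begin{proof}
For $s\in\R^b$,
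\[
 s^\T Ks=\min_{a\in\R^v}
 \Bigl(\sum_{x,j}n_{xj}(s_j-a_x)^2+t\|a\|^2\Bigr).
\]
Hence $K$ is positive definite if $t>0$. If $t=0$, it is positive semidefinite
with kernel $\R\one$, by connectivity, and $Z\one=P\one=0$. This proves the
first two assertions.

Let $y\perp\one$. Then $N^\T Uy=Z^\T y$ lies in the range of $K$. Put
$s=K^\dagger Z^\T y$ and $a=U(y+Ns)$. We have
$N^\T a=Ks+(kI_b-K)s=ks$, and therefore
\[
 (C+tI_v)a=y+Ns-\frac1kNN^\T a=y .
\]
It follows that
\[
 y^\T(C+tI_v)^\dagger y=y^\T a=y^\T Uy+y^\T ZK^\dagger Z^\T y .
\]
Now sum over the $v$ columns $y$ of $P$.
\end{proof}

Next we complete the square, as in \cite[Lemma~2.1]{Zha26}.

\begin{lem}\label{lem:variational}
For every $H\in\R^{v\times b}$,
\begin{equation}\label{eq:variational}
 S_t\ge\Bigl(1-\frac1v\Bigr)\tr U+2\tr(H^\T PUN)
 -k\|H\|_F^2+\bigl\|U^{1/2}NH^\T\bigr\|_F^2 .
\end{equation}
Equality holds if and only if $HK=PUN$.
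\end{lem}

\begin{proof}
The last two terms add up to $-\tr(HKH^\T)$. By
Lemma~\ref{lem:decomposition}, the left side exceeds the right side by
\[
 \tr\bigl((HK-Z)K^\dagger(HK-Z)^\T\bigr).
\]
This is nonnegative. Since the rows of $HK-Z$ lie in the range of $K$, it
vanishes only if $HK=Z$.
\end{proof}

\section{The concurrence bound}\label{s:3}

In this section we prove Theorem~\ref{thm:main}. Define
\[
 \theta=rk-\Delta,\qquad
 q(s)=\Bigl(1-\frac{k^2}{v}\Bigr)s^2+(2\lambda+1)(k-1)s
 -\lambda(\lambda+1)(v-1).
\]
We first record the facts about these parameters that we need.

\begin{lem}\label{lem:parameters}
We have
\[
 vq(r)=\theta r(v-k),\qquad \Delta\ge\lambda v,\qquad
 \Delta\ge(r-1)(k-1).
\]
\end{lem}

\begin{proof}
We use $rk=r+(v-1)\bar\lambda$ and
$(2\lambda+1)\bar\lambda-\lambda(\lambda+1)
=\bar\lambda^2+\varphi(1-\varphi)$. They give
\[
 vq(r)=(v-1)\bigl((r-\bar\lambda)^2+v\varphi(1-\varphi)\bigr),
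 \qquad
 \theta=r-\bar\lambda+\frac{v\varphi(1-\varphi)}{r-\bar\lambda}.
\]
Since $r(v-k)=(v-1)(r-\bar\lambda)$, the identity follows.

As $k<v$, we have $\bar\lambda<r$. Because $r$ is an integer, this means
$r-\bar\lambda\ge1-\varphi$. Hence
$\Delta\ge v(\bar\lambda-\varphi)=\lambda v$. If $\varphi>0$, we also get
\[
 \frac{r}{\bar\lambda(r-\bar\lambda)}
 =\frac1{\bar\lambda}+\frac1{r-\bar\lambda}
 \le\frac1\varphi+\frac1{1-\varphi}=\frac1{\varphi(1-\varphi)} .
\]
So $\varphi(1-\varphi)/(r-\bar\lambda)\le\bar\lambda/r$, and this is trivial if
$\varphi=0$. Thus $\Delta\ge v\bar\lambda(1-1/r)\ge(r-1)(k-1)$.
\end{proof}

Fix $t\ge0$, and set
\[
 \gamma=\frac1{\Delta+kt},\qquad u_x=\frac1{r_x+t},\qquad
 F(s)=\frac{1-1/v+2\gamma(1-k/v)s+\gamma^2q(s)}{s+t}.
\]
Let $k_j$ be the number of distinct treatments in block $j$, and let
$d_j=k-k_j$. The next lemma is the main step.

\begin{lem}\label{lem:rows}
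Every connected design satisfies
\begin{equation}\label{eq:rows}
 S_t\ge\sum_{x}F(r_x)-\gamma^2kr(v-k)
 +\gamma^2\sum_{x,j}n_{xj}d_j(1-u_x).
\end{equation}
For a binary design, equality holds if and only if every concurrence is
$\lambda$ or $\lambda+1$ and $\gamma PNK=PUN$.
\end{lem}

\begin{proof}
Let $M$ be the $0$--$1$ matrix with the same support as $N$. We apply
Lemma~\ref{lem:variational} with $H=\gamma PM$. Put
\[
 E_x=\sum_jn_{xj}d_j,\qquad s_x=\sum_jn_{xj}k_j=kr_x-E_x .
\]

\textbf{Step 1: the linear term and the norm of $H$.}
Column $j$ of $M$ has $k_j$ ones. Therefore
\begin{equation}\label{eq:linear}
 \tr(H^\T PUN)=\gamma\sum_xu_x\Bigl(r_x-\frac{s_x}v\Bigr)
 =\gamma\sum_xu_x\Bigl(\Bigl(1-\frac kv\Bigr)r_x+\frac{E_x}v\Bigr).
\end{equation}
Using $bk(1-k/v)=r(v-k)$, we also have
\begin{equation}\label{eq:norm}
 \gamma^{-2}\|H\|_F^2=\sum_j\Bigl(k_j-\frac{k_j^2}v\Bigr)
 =r(v-k)-\sum_jd_j\Bigl(1-\frac{2k-d_j}v\Bigr).
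\end{equation}

\textbf{Step 2: the last term, row by row.}
The matrix $G=NM^\T$ has integer entries. Its $x$-th row has sum $s_x$ and
diagonal entry $r_x$. Since $NH^\T=\gamma GP$,
\[
 \bigl\|U^{1/2}NH^\T\bigr\|_F^2
 =\gamma^2\sum_xu_x\Bigl(\sum_yG_{xy}^2-\frac{s_x^2}v\Bigr).
\]
Every integer $g$ satisfies
\begin{equation}\label{eq:integer}
 g^2\ge(2\lambda+1)g-\lambda(\lambda+1),
\end{equation}
with equality exactly when $g\in\{\lambda,\lambda+1\}$. We apply this to the
$v-1$ off-diagonal entries of the row and obtain
\begin{align*}
 \sum_yG_{xy}^2-\frac{s_x^2}v
 &\ge r_x^2+(2\lambda+1)(s_x-r_x)-\lambda(\lambda+1)(v-1)-\frac{s_x^2}v\\
 &=q(r_x)-(2\lambda+1)E_x+\frac{2kr_xE_x-E_x^2}{v}.
\end{align*}
The Cauchy--Schwarz inequality gives $E_x^2\le r_x\sum_jn_{xj}d_j^2$. Hence
\begin{equation}\label{eq:quartic}
 \sum_yG_{xy}^2-\frac{s_x^2}v
 \ge q(r_x)+\sum_jn_{xj}d_j
 \Bigl(\frac{r_x(2k-d_j)}v-(2\lambda+1)\Bigr).
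\end{equation}

\textbf{Step 3: the effect of repeated treatments.}
Substitute \eqref{eq:linear}, \eqref{eq:norm} and \eqref{eq:quartic} into
\eqref{eq:variational}. The terms that do not involve any $d_j$ add up to
$\sum_xF(r_x)-\gamma^2kr(v-k)$. In the others, write the factor $k$ in front of
$\|H\|_F^2$ as $\sum_xn_{xj}$. They then add up to
$\gamma^2\sum_{x,j}n_{xj}d_jc_{xj}$, where
\[
 c_{xj}=\frac{2u_x}{\gamma v}+1-\frac{2k-d_j}v
 +u_xr_x\frac{2k-d_j}v-(2\lambda+1)u_x .
\]
Now $u_xr_x=1-tu_x$ and $1/\gamma=\Delta+kt$, so
\[
 c_{xj}=1+u_x\Bigl(\frac{2\Delta}v-2\lambda-1+\frac{d_jt}v\Bigr)\ge1-u_x,
\]
because $\Delta\ge\lambda v$. This proves \eqref{eq:rows}.

For a binary design, $M=N$ and all $d_j$ vanish. The only inequalities used
are then \eqref{eq:variational} and \eqref{eq:integer}, which gives the
equality statement.
\end{proof}

It remains to see that $F$ is strictly convex.

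\begin{lem}\label{lem:convex}
There is a number $c>0$ such that $F(s)-c/(s+t)$ is an affine function of $s$.
\end{lem}

\begin{proof}
The numerator of $F$ is a polynomial of degree at most two. So we may take $c$
to be its value at $s=-t$, which is
\[
 c=(1-\gamma t)^2-\frac{(1-k\gamma t)^2}v
 -\gamma^2\bigl((2\lambda+1)(k-1)t+\lambda(\lambda+1)(v-1)\bigr).
\]
Since $1-\gamma t=\gamma(\Delta+(k-1)t)$ and $1-k\gamma t=\gamma\Delta$,
\[
 \frac c{\gamma^2}
 =(v-1)\Bigl(\frac{\Delta^2}v-\lambda(\lambda+1)\Bigr)
 +(k-1)(2\Delta-2\lambda-1)t+(k-1)^2t^2 .
\]
By Lemma~\ref{lem:parameters}, $\Delta\ge1$ if $\lambda=0$, and
$\Delta\ge\lambda v>\lambda+1$ if $\lambda\ge1$. In both cases
$\Delta^2>\lambda(\lambda+1)v$ and $2\Delta>2\lambda+1$. Thus $c>0$.
\end{proof}

We can now prove the bound for all $t$ at once.

\begin{prop}\label{prop:resolvent}
For every $t\ge0$, every connected design satisfies
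\begin{equation}\label{eq:resolvent}
 S_t\ge\frac{v-1}{r+t}+\frac{r(v-k)}{(r+t)(\Delta+kt)} .
\end{equation}
For each $t$, equality holds if and only if the design is a Cheng--Bailey
design.
\end{prop}

\begin{proof}
The $r_x$ have mean $r$. By Lemma~\ref{lem:convex},
$\sum_xF(r_x)\ge vF(r)$, with equality only for an equireplicate design.

The last sum in \eqref{eq:rows} is nonnegative, because $r_x\ge1$. If the
design is not binary, then $n_{xj}\ge2$ for some $x$ and $j$. For this pair
$d_j\ge1$ and $u_x\le1/2$, so the sum is positive.

By Lemma~\ref{lem:parameters} and the relation $k(r+t)-\theta=1/\gamma$,
\begin{align*}
 vF(r)-\gamma^2kr(v-k)
 &=\frac{v-1}{r+t}+\frac{r(v-k)}{r+t}
 \bigl(2\gamma+\gamma^2\theta-\gamma^2k(r+t)\bigr)\\
 &=\frac{v-1}{r+t}+\frac{\gamma r(v-k)}{r+t}.
\end{align*}
This proves \eqref{eq:resolvent}.

We have also shown that equality requires a binary equireplicate design. For
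such a design $U=I_v/(r+t)$, and the condition $\gamma PNK=PUN$ becomes
$PNN^\T N=\theta PN$. All columns of $NN^\T N-\theta N$ have sum $k\Delta$, so
this condition is equivalent to
\begin{equation}\label{eq:equality}
 NN^\T N=\theta N+\frac{k\Delta}vJ .
\end{equation}
Hence equality holds exactly when the design is binary and equireplicate, has
all concurrences in $\{\lambda,\lambda+1\}$, and satisfies
\eqref{eq:equality}. Such a design is a Cheng--Bailey design.

Conversely, let $N$ be a Cheng--Bailey design, with
$NN^\T N=\theta'N+\alpha J$. Its concurrences have mean $\bar\lambda$ and
differ by at most one, so they lie in $\{\lambda,\lambda+1\}$. Taking traces in
$P\Lambda^2=\theta'P\Lambda$ gives $vq(r)=\theta'r(v-k)$. By
Lemma~\ref{lem:parameters}, $\theta'=\theta$, and so \eqref{eq:equality}
holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=0$ in Proposition~\ref{prop:resolvent}.
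\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Here $\bar\lambda=r/(m+1)\le1$, and \eqref{eq:Delta} gives $\Delta=m(r-1)$.
This yields the bound. A square lattice is a partial geometry, so it attains
equality.

Conversely, a design attaining equality has concurrences at most $1$. By
\eqref{eq:equality} it is a partial geometry with $\alpha=k\Delta/v=r-1$. So
each treatment outside a block lies in exactly one block disjoint from that
block. It follows that being equal or disjoint is an equivalence relation on
blocks, and that each class partitions the treatments. Blocks from different
classes share exactly one treatment. The design is therefore a square lattice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $z_i^*$ and $S_t^*$ refer to a Cheng--Bailey design. For any connected
design with the same parameters, and for $0<p<1$,
\begin{align*}
 \sum_i\log z_i^*-\sum_i\log z_i&=\int_0^\infty(S_t-S_t^*)\,dt,\\
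 \sum_iz_i^{-p}-\sum_i(z_i^*)^{-p}
 &=\frac{\sin\pi p}{\pi}\int_0^\infty t^{-p}(S_t-S_t^*)\,dt .
\end{align*}
By Proposition~\ref{prop:resolvent}, $S_t-S_t^*$ is zero for all $t\ge0$ if the
design is a Cheng--Bailey design, and positive for all $t\ge0$ otherwise.
\end{proof}

\section{The dual case}\label{s:4}

In this section $t=0$, so $u_x=1/r_x$. Let $u=(u_x)$ and $\br=(r_x)$ be the
corresponding column vectors, and put
\[
 \rho_x=\frac{r_x}r,\qquad w_x=\frac1{\rho_x},\qquad
 \varepsilon_x=\frac{(\rho_x-1)^2}{\rho_x},\qquad
 \varepsilon=\sum_x\varepsilon_x .
\]
Since $\sum_x\rho_x=v$, we have $\sum_xw_x=v+\varepsilon$. The design is
equireplicate exactly when $\varepsilon=0$. Also $\lambda_{xx}\ge r_x$, with
equality for all $x$ exactly when the design is binary. We use the centered
matrix
\[
 \Lambda_0=N\Bigl(I_b-\frac Jb\Bigr)N^\T=\Lambda-\frac{\br\br^\T}b .
\]
It has rank at most $b-1$, and it satisfies $\Lambda_0\one=0$ and
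$0\preceq\Lambda_0\preceq\Lambda\preceq kR$.

Both parts of Theorem~\ref{thm:dual} come from the following weighted form of
Lemma~\ref{lem:variational}.

\begin{lem}\label{lem:weighted}
For all $\kappa>0$ and $\zeta\in\R^v$,
\begin{equation}\label{eq:weighted}
\begin{aligned}
 r\tr C^\dagger\ge{}&\Bigl(1-\frac1v\Bigr)(v+\varepsilon)
 +\frac{2\kappa}k\sum_x\frac{\zeta_x\lambda_{xx}}{r_x}
 -\frac{2\kappa}{kv}\,u^\T\Lambda\zeta\\
 &-\frac{\kappa^2}{rk}\sum_x\zeta_x^2\lambda_{xx}
 +\frac{\kappa^2}{rk^2}\sum_{x,y}\frac{\zeta_x^2\lambda_{xy}^2}{r_y}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Take $H=\frac{\kappa}{rk}\diag(\zeta)N$ in \eqref{eq:variational} and multiply
by $r$.
\end{proof}

\subsection{Linked block designs}

Here the rank of $\Lambda_0$ takes the place of integrality.

\begin{prop}\label{prop:linked}
The conclusion of Theorem~\ref{thm:dual}(a) holds.
\end{prop}

\begin{proof}
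Put $\kappa=rk/\Delta_0$ and $h=v/k-1>0$. Then
\[
 \frac1\kappa=1-\frac h{b-1}.
\]
Since $b\ge2v/k$ and $k\ge2$,
\[
 \frac h{b-1}\le\frac{v-k}{2v-k}\le\frac{v-2}{2v-2}.
\]
Thus $\kappa\le2(v-1)/v$. In particular, $\kappa<2$ and $\kappa^2\le v-1$.

We apply Lemma~\ref{lem:weighted} with $\zeta_x=w_x$. The second and fourth
terms on the right of \eqref{eq:weighted} add up to
\begin{equation}\label{eq:binary}
 \frac{\kappa(2-\kappa)}k\sum_x\frac{w_x\lambda_{xx}}{r_x}
 \ge\frac{\kappa(2-\kappa)}k(v+\varepsilon).
\end{equation}
For the third term, $\Lambda\preceq kR$ gives
$u^\T\Lambda\zeta=ru^\T\Lambda u\le k(v+\varepsilon)$.

For the last term, let $Q=k^{-1}R^{-1/2}\Lambda_0R^{-1/2}$, and let $e$ be the
unit vector with entries $\sqrt{r_x/(bk)}$. Then $Qe=0$ and
$k^{-1}R^{-1/2}\Lambda R^{-1/2}=Q+ee^\T$. So the last term equals
\[
 \kappa^2\sum_xw_x\bigl(Q^2+ee^\T\bigr)_{xx}
 =\kappa^2\Bigl(1+\sum_{x,y}w_xQ_{xy}^2\Bigr).
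\]
The symmetric matrix with entries $(w_xw_y)^{1/4}Q_{xy}$ has rank at most
$b-1$. Since $Q_{xx}\ge1/k-\rho_x/v$, Jensen's inequality shows that its trace
is at least
\[
 \frac1k\sum_x\rho_x^{-1/2}-\frac1v\sum_x\rho_x^{1/2}\ge h .
\]
Consequently,
\begin{equation}\label{eq:rank}
 \sum_{x,y}w_xQ_{xy}^2\ge\sum_{x,y}\sqrt{w_xw_y}\,Q_{xy}^2
 \ge\frac{h^2}{b-1}.
\end{equation}

Combining these estimates, we obtain
\[
 r\tr C^\dagger\ge g(v+\varepsilon)+\kappa^2\Bigl(1+\frac{h^2}{b-1}\Bigr)
 =v-1+\kappa h+g\varepsilon,
\]
where
\[
 g=1-\frac{1+2\kappa}v+\frac{\kappa(2-\kappa)}k>1-\frac{1+\kappa^2}v\ge0 .
\]
As $\kappa h/r=(v-k)/\Delta_0$, the bound follows.

If equality holds, then $\varepsilon=0$, the design is binary by
\eqref{eq:binary}, and $Q$ has $b-1$ equal nonzero eigenvalues by
\eqref{eq:rank}. Hence $N^\T N$ is a linear combination of $I_b$ and $J$,
which means that $N^\T$ is a BIBD. Conversely, for a linked block design $Q$
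has the eigenvalue $h/(b-1)$ with multiplicity $b-1$. On $\one^\perp$ we have
$C=r(I_v-Q)$, so $r\tr C^\dagger=v-1+(b-1)(\kappa-1)=v-1+\kappa h$.
\end{proof}

\subsection{Two intersection numbers}

We now choose $\zeta$ so that the last term of \eqref{eq:weighted} dominates
an unweighted sum of squares of block intersection numbers. Heavily replicated
treatments are left out of the test matrix.

\begin{prop}\label{prop:dual}
The conclusion of Theorem~\ref{thm:dual}(b) holds.
\end{prop}

\begin{proof}
Put $\theta_1=rk-\Delta_1$ and $\kappa=rk/\Delta_1$. Since $2\le r<b$,
Lemma~\ref{lem:parameters} applies with $(b,k,r)$ in place of $(v,r,k)$. It
gives $\Delta_1\ge(r-1)(k-1)$, so that $\kappa<1.51$. It also gives
\begin{equation}\label{eq:dual-identity}
 bk^2+(2\mu+1)bk(r-1)-\mu(\mu+1)b(b-1)=r^2k^2+\theta_1r(v-k).
\end{equation}
Note that $0\le\mu\le k-1$. Let $L=\{x:\rho_x\le6/5\}$, and put
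$\zeta_x=\sqrt{\rho_x}$ for $x\in L$ and $\zeta_x=0$ otherwise. For
$x\notin L$ we have $\rho_x\le36\varepsilon_x$.

\textbf{Step 1: the terms of \eqref{eq:weighted}.}
Write $\lambda_{xx}=r_x+f_x$, where $f_x\ge0$. The second and fourth terms add
up to
\[
 \sum_{x\in L}\Bigl(\frac{2\kappa}k\rho_x^{1/2}-\frac{\kappa^2}k\rho_x^2\Bigr)
 +\frac{\kappa}{rk}\sum_{x\in L}\frac{f_x(2-\kappa\rho_x^{3/2})}{\rho_x^{1/2}} .
\]
The last sum is nonnegative, because $1.51\cdot(6/5)^{3/2}<2$.

For the third term, we have
\[
 u^\T\Lambda\zeta=k\sum_{x\in L}\rho_x^{3/2}
 +\Bigl(u-\frac{\one}r\Bigr)^{\T}\Lambda_0(\zeta-\one).
\]
For every $x$, we have $\rho_x(\zeta_x-1)^2\le36\varepsilon_x$. Also
$\sum_xr_x(u_x-1/r)^2=\varepsilon/r$. Since $0\preceq\Lambda_0\preceq kR$, the
Cauchy--Schwarz inequality bounds the last summand by $6k\varepsilon$. So the
third term is at least
\[
 -\frac{2\kappa}v\sum_{x\in L}\rho_x^{3/2}-\frac{19\varepsilon}k .
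\]

For the last term, let $N_L$ consist of the rows of $N$ indexed by $L$, and
let $B=N_L^\T N_L$. Since $r_x/r_y+r_y/r_x\ge2$,
\[
 r\sum_{x,y}\frac{\zeta_x^2\lambda_{xy}^2}{r_y}
 \ge\sum_{x,y\in L}\frac{r_x}{r_y}\lambda_{xy}^2
 \ge\sum_{x,y\in L}\lambda_{xy}^2=\|B\|_F^2 .
\]
The entries of $B$ are integers with sum $\sum_{x\in L}r_x^2$, and
$\tr B\ge\sum_{x\in L}r_x$. Apply \eqref{eq:integer}, with $\mu$ for
$\lambda$, to the off-diagonal entries. For the diagonal entries use
$B_{jj}^2\ge2kB_{jj}-k^2$. This gives
\[
 \|B\|_F^2\ge\sum_{x\in L}\bigl((2\mu+1)r_x^2+(2k-2\mu-1)r_x\bigr)
 -\mu(\mu+1)b(b-1)-bk^2 .
\]

\textbf{Step 2: reduction to one variable.}
Define
\[
 p(\rho)=\frac{2\kappa}k\rho^{1/2}-\frac{2\kappa}v\rho^{3/2}
 -\frac{\kappa^2(k-2\mu-1)}{k^2}\rho^2
 +\frac{\kappa^2(2k-2\mu-1)}{rk^2}\rho
\]
and
\[
 c_0=-\frac{\kappa^2}{r^2k^2}\bigl(\mu(\mu+1)b(b-1)+bk^2\bigr).
\]
Step~1 and $v>k$ yield
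\begin{equation}\label{eq:separable}
 r\tr C^\dagger\ge v-1+\sum_{x\in L}p(\rho_x)+c_0
 +\Bigl(1-\frac{20}k\Bigr)\varepsilon .
\end{equation}
By \eqref{eq:dual-identity} and $1-\theta_1/(rk)=1/\kappa$,
\[
 vp(1)+c_0=\Bigl(\frac vk-1\Bigr)
 \Bigl(2\kappa-\kappa^2+\frac{\kappa^2\theta_1}{rk}\Bigr)
 =\frac{r(v-k)}{\Delta_1}.
\]

\textbf{Step 3: comparison with the tangent.}
Let $\ell(\rho)=p(1)+p'(1)(\rho-1)$, so that $\sum_x\ell(\rho_x)=vp(1)$. For
$x\in L$ we use
\[
 \rho^{1/2}-\frac{1+\rho}2=-\frac{(\sqrt\rho-1)^2}2,\qquad
 \rho^{3/2}-\frac{3\rho-1}2=(\sqrt\rho-1)^2\Bigl(\sqrt\rho+\frac12\Bigr),
\]
together with $(\sqrt{\rho_x}-1)^2\le\varepsilon_x$ and
$(\rho_x-1)^2\le1.2\,\varepsilon_x$. We obtain
\[
 \ell(\rho_x)-p(\rho_x)
 \le\frac{\kappa+3.2\kappa+1.2\kappa^2}k\,\varepsilon_x
 \le\frac{10\varepsilon_x}k .
\]
For $x\notin L$, the bounds $\rho_x>1$, $|k-2\mu-1|\le k$ and $r\ge3$ give
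\[
 \ell(\rho_x)\le\Bigl(2\kappa+2\kappa^2+\frac23\kappa^2\Bigr)\frac{\rho_x}k
 \le\frac{330\varepsilon_x}k .
\]
Hence $\sum_{x\in L}p(\rho_x)\ge vp(1)-330\varepsilon/k$, and
\eqref{eq:separable} becomes
\[
 r\tr C^\dagger\ge v-1+\frac{r(v-k)}{\Delta_1}
 +\Bigl(1-\frac{350}k\Bigr)\varepsilon .
\]
As $k\ge400$, this proves the bound.

Equality forces $\varepsilon=0$, so that $L$ contains every treatment and
$H=N/\Delta_1$. Step~1 then shows that the design is binary, with intersection
numbers in $\{\mu,\mu+1\}$. The equality condition in
Lemma~\ref{lem:variational} becomes
$NN^\T N=\theta_1N+(k\Delta_1/v)J$. Thus $N^\T$ is a Cheng--Bailey design.
Conversely, suppose that $N^\T$ is a Cheng--Bailey design. By the last
paragraph of the proof of Proposition~\ref{prop:resolvent}, applied to
$N^\T$, all these conditions hold. Every inequality above is then an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
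Part (a) is Proposition~\ref{prop:linked}, and part (b) is
Proposition~\ref{prop:dual}.
\end{proof}

\begin{rem}\label{rem:limits}
Let $N$ be the dual of a Cheng--Bailey design, and suppose that its
$A$-optimality does not follow from Theorem~\ref{thm:main} or
Theorem~\ref{thm:dual}. Then $N$ is neither a partial geometry nor a linked
block design, so $\mu\ge1$ and $N^\T N$ is singular. If $r=2$, then $N^\T N$
is the signless Laplacian of a connected multigraph containing a triangle,
which is nonsingular. Hence $r\ge3$, and so $k<400$. Any two blocks meet,
which gives $b<rk$ and $v<k^2$. Moreover, the blocks are distinct: otherwise
any two blocks share at least $k-1$ treatments, and equal replication then
forces $N$ to be a BIBD with $v=k+1$. So there are at most finitely many such
$N$, and we have not decided whether they are $A$-optimal. We also do not
treat the $\Phi_p$-criteria with $p>1$ in the unrestricted class, and
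Theorem~\ref{thm:dual} concerns the $A$-criterion only.
\end{rem}

\end{document}
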